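\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{center}
{\LARGE\bf Vanishing cycles and the algebraic independence\\[4pt] of Eisenstein type series}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Movasati attached to the mirror quintic family seven $q$-series which solve a differential equation of Ramanujan type, and he proved that they are algebraically independent. We give an elementary proof of this theorem. Differentiating a polynomial relation of least degree along the monodromy produces a quadric through all the vanishing cycles, and a symmetry of order five shows that there is no such quadric. We use no differential Galois theory, no algebraic groups and no computer. We also derive by hand the expressions of the series in terms of periods and the formula for the Yukawa coupling.
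\end{abstract}

\section{Introduction}
The Eisenstein series $E_2,E_4,E_6$ solve Ramanujan's differential equation and satisfy no polynomial relation. For this reason quasi-modular forms make up a polynomial ring closed under derivation. Mahler showed that the three series remain independent over $\C(q,\log q)$, see \cite{mah}. In mirror symmetry the periods of elliptic curves give way to periods of Calabi-Yau threefolds, the first example being the mirror quintic family studied by Candelas, de la Ossa, Green and Parkes in \cite{can}. For this family Movasati found in \cite{mov1} the following counterpart of Ramanujan's equation:
\begin{equation}\label{ode}
\left\{\begin{array}{l}
\dot t_0=\frac1{t_5}(\frac65t_0^5+\frac1{3125}t_0t_3-\frac15t_4)\\[2pt]
\dot t_1=\frac1{t_5}(-125t_0^6+t_0^4t_1+125t_0t_4+\frac1{3125}t_1t_3)\\[2pt]
\dot t_2=\frac1{t_5}(-1875t_0^7-\frac15t_0^5t_1+2t_0^4t_2+1875t_0^2t_4+\frac15t_1t_4+\frac2{3125}t_2t_3)\\[2pt]
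\dot t_3=\frac1{t_5}(-3125t_0^8-\frac15t_0^5t_2+3t_0^4t_3+3125t_0^3t_4+\frac15t_2t_4+\frac3{3125}t_3^2)\\[2pt]
\dot t_4=\frac1{t_5}(5t_0^4t_4+\frac1{625}t_3t_4)\\[2pt]
\dot t_5=\frac{t_6}{t_5}\\[2pt]
\dot t_6=-\frac{72}5t_0^8-\frac{24}{3125}t_0^4t_3-\frac35t_0^3t_4-\frac2{1953125}t_3^2+\frac{t_6}{t_5}(12t_0^4+\frac2{625}t_3).
\end{array}\right.
\end{equation}
Here the dot is $5q\frac{d}{dq}=\frac{d}{d\tau}$, with $\tau=\frac15\log q$. His Eisenstein type series are the components of the solution $t_0,\dots,t_6\in\C[[q]]$ with
\begin{equation}\label{init}
t_0=\tfrac15+24q+\cdots,\qquad t_4(0)=0,\qquad t_5(0)\neq0.
\end{equation}
We give new proofs of the three theorems of \cite{mov1}, keeping their numbering. The second one is our main object.

\begin{theo}\label{yuk}
The Yukawa coupling of the mirror quintic family equals $-\frac{(t_4-t_0^5)^2}{625\,t_5^3}$.
\end{theo}

\begin{theo}\label{main}
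No nonzero polynomial with complex coefficients vanishes at $(t_0,t_1,\dots,t_6)$.
\end{theo}

To state the third one, let $\psi$ be the parameter of the family, let a prime denote $\frac d{d\psi}$, and put $p=\psi^5-1$, $z=\psi^{-5}$, $\tilde z=z/5^5$. Define $f_0$ and $f_1$ by
\begin{equation}\label{frob}
\sum_{n\ge0}\frac{(1+5\epsilon)(2+5\epsilon)\cdots(5n+5\epsilon)}{((1+\epsilon)\cdots(n+\epsilon))^5}\,\tilde z^{\,n+\epsilon}=f_0+f_1\epsilon+O(\epsilon^2).
\end{equation}
Thus $f_0=1+120\tilde z+\cdots$ and $f_1-f_0\log\tilde z=770\tilde z+\cdots$ are convergent power series. Set
\begin{equation}\label{xy}
y=\frac{f_0}{5\psi},\qquad x=\frac{f_1}{25\psi},\qquad q=e^{5x/y}=\tilde z+O(\tilde z^2).
\end{equation}
The periods called $x_{11}$ and $x_{21}$ in \cite{mov1} are $(\frac{2\pi i}5)^3y$ and $(\frac{2\pi i}5)^2x$. The Yukawa coupling is the function
\begin{equation}\label{K}
K=\frac{5}{(1-z)f_0^2}\Big(\frac qz\frac{dz}{dq}\Big)^3,
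\end{equation}
see \cite{can} and \cite[(19)]{zud}.

\begin{theo}\label{per}
There is exactly one solution of (\ref{ode}) and (\ref{init}) in $\C[[q]]$. It converges, and under the substitution (\ref{xy}) it is given by $t_0=\psi y$, $t_4=y^5$ and
\begin{equation}\label{form}
\begin{aligned}
t_1&=625y\,(py'''+5\psi^4y''+5\psi^3y'), & t_5&=\tfrac15py^2(yx'-xy'),\\
t_2&=-625y^2(py''+5\psi^3y), & t_6&=\tfrac15py^4\,t_5',\\
t_3&=625y^3(py'-5\psi^4y).
\end{aligned}
\end{equation}
\end{theo}

In \cite{mov1} Theorem \ref{main} is obtained in three steps. A theorem of Saxl and Seitz \cite{ss} is invoked to identify the differential Galois group with ${\rm Sp}(4,\C)$. Picard-Vessiot theory then gives the relations among sixteen periods. Finally the dimension of an ideal is calculated by machine. Before that, Zudilin \cite{zud} had proved the closely related fact that $K$ satisfies no algebraic differential equation of order less than seven over $\C(q)$. Later Zhang and Zhou \cite[Theorem 2.14]{zz} proved the independence of the Yamaguchi-Yau generators, finding the relations among the periods in another way. Both works use Picard-Vessiot theory and rely on Beukers and Heckman \cite{bh} for the Galois group. The recent article \cite{cgyz} refers to \cite{mov1,zz} for the independence, and we know of no earlier proof which avoids the Galois group.

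Our method determines neither this group nor the ideal of relations. We show directly that $y,y',y'',y''',x,x',x''$ are algebraically independent over $\C(\psi)$. This is done in \S\ref{sform}--\S\ref{srel}, where the only theorem quoted is the textbook normal form of a linear system at a simple pole. A triangular change of variables, carried out in \S\ref{sfield}, then gives the three theorems. In \S\ref{sother}, which is not needed for them, we treat the other solutions of (\ref{ode}) and adjoin $q$ and $\log q$.

Several ingredients are classical. The bilinear form of \S\ref{sform} is Lagrange's concomitant. The conifold transvection and the symmetry of order five appear in \cite{can}. Playing vanishing cycles against each other by the Picard-Lefschetz formula is the idea behind the Kazhdan-Margulis theorem, see \cite[\S5]{del}, and Proposition \ref{quad} can be regarded as an elementary substitute for that theorem. Differentiating a relation of least degree is a standard device of transcendence theory. What we add is the observation that the absence of a quadric is all that this device needs.

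\section{Intersection form}\label{sform}
We write the Picard-Fuchs operator of the family in self-adjoint form:
\begin{equation}\label{L}
Lu=(pu'')''+(5\psi^3u')'+\psi u.
\end{equation}
On powers of $\psi$ it acts by
\begin{equation}\label{powers}
L\psi^n=(n+1)^4\psi^{n+1}-n(n-1)(n-2)(n-3)\psi^{n-4}.
\end{equation}
Define
\begin{equation}\label{br}
\langle u,v\rangle=p(uv'''-u'v''+u''v'-u'''v)+p'(uv''-u''v)+5\psi^3(uv'-u'v).
\end{equation}
Differentiation gives
\begin{equation}\label{lag}
\langle u,v\rangle'=uLv-vLu.
\end{equation}
Let $V$ be the four dimensional space of solutions of $Lu=0$ in the disc $|\psi|<1$. By (\ref{lag}) the bracket of two solutions is a constant. So we have an alternating form on $V$, and (\ref{br}) at $\psi=0$ shows that it is nondegenerate. It is preserved by the monodromy group $\Gamma\subset{\rm GL}(V)$, which consists of the analytic continuations along loops in $\C\setminus\{p=0\}$.

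Let $\zeta$ be a primitive fifth root of unity and put $(\sigma u)(\psi)=\zeta u(\zeta\psi)$. By (\ref{powers}), $\sigma$ acts on $V$. It also preserves the form, since it multiplies the value of (\ref{br}) at $\psi=0$ by $\zeta^2\zeta^3=1$.

\section{Vanishing cycles}\label{svan}
For $v\in V$ let $T_vu=u+\langle u,v\rangle v$. We call $v$ a \emph{vanishing cycle} if $T_v\in\Gamma$. Since $\gamma T_v\gamma^{-1}=T_{\gamma v}$ for $\gamma\in\Gamma$, the monodromy takes vanishing cycles to vanishing cycles.

\begin{prop}\label{span}
There is $v_0\in V$ such that the elements $v_j=\sigma^jv_0$, $j\in\Z/5\Z$, are vanishing cycles and span $V$.
\end{prop}

\begin{proof}
For $U=(u,\,u',\,pu'',\,(pu'')'+5\psi^3u')$ the equation $Lu=0$ reads
$$
U_1'=U_2,\qquad U_2'=U_3/p,\qquad U_3'=U_4-5\psi^3U_2,\qquad U_4'=-\psi U_1.
$$
This system has a simple pole at $\psi=1$, whose residue $R$ has rank one and square zero. At a simple pole where no two eigenvalues of the residue differ by a nonzero integer, there is a fundamental matrix $H(\psi)(\psi-1)^R$ with $H$ holomorphic and invertible, see \cite[Chapter 4, Theorem 4.1]{cl}. In our case it is $H(\psi)(I+R\log(\psi-1))$. Let $M$ be the monodromy around $1$, reached along the radius. We see that $M-I$ has rank one, and that a solution fixed by $M$ is holomorphic at $1$.

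Write $Mu=u+\ell(u)v_0$. Invariance of the form says that $\ell(u)\langle w,v_0\rangle=\ell(w)\langle u,v_0\rangle$ for all $u,w$. So $\ell$ is a multiple of $\langle\cdot,v_0\rangle$, and after rescaling $v_0$ we have $M=T_{v_0}$. The monodromy around $\zeta^{-j}$ is then $\sigma^jM\sigma^{-j}=T_{v_j}$.

Suppose that $u=\sum e_n\psi^n\in V$ is orthogonal to all $v_j$. It is fixed by these five monodromies, so it extends holomorphically across every point of the unit circle. Its radius of convergence therefore exceeds $1$. On the other hand, (\ref{powers}) gives
$$
(n+2)(n+3)(n+4)(n+5)\,e_{n+5}=(n+1)^4e_n,
$$
so a single nonzero coefficient would force the radius to be at most $1$. Hence $u=0$.
\end{proof}

\begin{prop}\label{quad}
A quadratic form on $V$ which is zero on all vanishing cycles is identically zero.
\end{prop}

\begin{proof}
Let $B$ be the associated symmetric bilinear form. If $u$ and $v$ are vanishing cycles, then so is $T_vu$, and expanding $B(T_vu,T_vu)=0$ gives
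\begin{equation}\label{uv}
\langle u,v\rangle\, B(u,v)=0.
\end{equation}
The number $\langle v_j,v_{j+d}\rangle$ does not depend on $j$, and it is nonzero for some $d$ because the $v_j$ span $V$. Replacing $\zeta$ by $\zeta^d$, we may assume that $\lambda=\langle v_j,v_{j+1}\rangle\ne0$. Then $B(v_j,v_{j+1})=0$ for all $j$.

The vanishing cycles $v_j$ and $T_{v_{j+1}}v_j=v_j+\lambda v_{j+1}$ cannot both be orthogonal to $v_{j+2}$. Applying (\ref{uv}) to one which is not, we get $B(v_j,v_{j+2})=0$. Any two indices differ by $0$, $\pm1$ or $\pm2$ modulo $5$, and so $B=0$.
\end{proof}

\section{Relations between periods}\label{srel}

\begin{prop}\label{indep}
If $y$ and $x$ are any two linearly independent local solutions of $Lu=0$, then
\begin{equation}\label{eight}
\psi,\ y,\ y',\ y'',\ y''',\ x,\ x',\ x''
\end{equation}
are algebraically independent over $\C$.
\end{prop}

\begin{proof}
Analytic continuation preserves polynomial relations, so we may assume that $x,y\in V$. Suppose that $P$ is a nonzero polynomial of least total degree vanishing on (\ref{eight}). For a vanishing cycle $v$ and $n\in\Z$, the relation $P=0$ also holds for the pair
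$$
T_v^ny=y+n\langle y,v\rangle v,\qquad T_v^nx=x+n\langle x,v\rangle v.
$$
It is therefore a polynomial identity in $n$. The coefficient of $n$ gives
\begin{equation}\label{key}
\langle y,v\rangle\,\ell_1(v)+\langle x,v\rangle\,\ell_2(v)=0,
\end{equation}
where
$$
\ell_1(v)=\sum_{k=0}^3\frac{\partial P}{\partial y^{(k)}}\,v^{(k)},\qquad
\ell_2(v)=\sum_{k=0}^2\frac{\partial P}{\partial x^{(k)}}\,v^{(k)},
$$
and the partial derivatives are evaluated on (\ref{eight}).

Fix a point of the unit disc where $y\ne0$. The values of $v,v',v'',v'''$ at this point are linear coordinates on $V$, and the left side of (\ref{key}) becomes a quadratic form in $v$. By Proposition \ref{quad} it is identically zero. The linear forms $\langle y,\cdot\rangle$ and $\langle x,\cdot\rangle$ are linearly independent, so $\langle y,\cdot\rangle$ divides $\ell_2$. But $v'''$ occurs in $\langle y,v\rangle$ with the coefficient $py\neq0$, and it does not occur in $\ell_2(v)$. Hence $\ell_2=0$, and then $\ell_1=0$.

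As the point was arbitrary, the seven partial derivatives of $P$ vanish on (\ref{eight}). By minimality they are zero polynomials. So $P$ is a nonzero polynomial in $\psi$ alone, which is absurd.
\end{proof}

\section{The change of variables}\label{sfield}
Put $D=t_5\frac d{d\tau}$, $h=t_0^4+\frac{t_3}{3125}$ and $\Delta=t_0^5-t_4$. Similar abbreviations, suggested by Zagier, are used in \cite{mov2}. The system (\ref{ode}) becomes
\begin{equation}\label{short}
\begin{aligned}
Dt_0&=ht_0+\tfrac15\Delta, & Dt_4&=5ht_4,\\
Dt_1&=ht_1-125t_0\Delta, & Dt_5&=t_6,\\
Dt_2&=2ht_2-(\tfrac15t_1+1875t_0^2)\Delta,\qquad & Dt_6&=b_2t_5+b_3t_6,\\
Dt_3&=3ht_3-(\tfrac15t_2+3125t_0^3)\Delta,
\end{aligned}
\end{equation}
where $b_2=-10h^2-4ht_0^4-t_0^8+\frac35t_0^3\Delta$ and $b_3=10h+2t_0^4$.

The conditions (\ref{init}) do not visibly exclude $t_4=0$. To cover this case, in the next proposition we take $p=\psi^5-c$ with $c\in\{0,1\}$ in (\ref{form}), (\ref{L}) and (\ref{br}). The identity (\ref{lag}) is unchanged, and the last term of (\ref{powers}) is multiplied by $c$. We work in any differential field over $\C$, so the calculation applies to formal series as well as to functions.

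\begin{prop}\label{lin}
Suppose that $\dot\tau=1$, $t_0=\psi y$, $t_4=cy^5$ and $t_5\,y\,\dot\psi\ne0$. Put $x=\tau y$ and $u'=\dot u/\dot\psi$. Then (\ref{short}) together with $Dy=hy$ is equivalent to (\ref{form}) together with
$$
Ly=0,\qquad \langle y,x\rangle=0.
$$
When these conditions hold, we also have $Lx=0$.
\end{prop}

\begin{proof}
We have $\Delta=py^5$ and $D=g\frac d{d\psi}$ with $g=t_5\dot\psi$. In particular $t_5=D\tau=g\tau'$. The equation for $t_4$ follows from $Dy=hy$. The equation for $t_0$ and $Dy=hy$ are together equivalent to
$$
g=\tfrac15py^4,\qquad h=\tfrac15py^3y',
$$
and these are the formulas for $t_5$ and $t_3$ in (\ref{form}). Assume them from now on.

In terms of $u_k=t_k/(625y^k)$, the equations for $t_3,t_2,t_1$ read
$$
u_3'=-u_2-25\psi^3y,\qquad u_2'=-u_1-15\psi^2y,\qquad u_1'=-\psi y.
$$
Since $u_3=py'-5\psi^4y$, they say in turn that $u_2=-py''-5\psi^3y$, that $u_1=(py'')'+5\psi^3y'$, and that $Ly=0$. The equation $Dt_5=t_6$ is the formula for $t_6$.

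There remains the last equation, which is now $D^3\tau-b_3D^2\tau-b_2D\tau=0$. Put $r=y'/y$, $m=p'/p$ and $\kappa=g'/g=m+4r$. From $h=gr$, $t_0^4=gm$ and $t_0^3\Delta=25g^2\psi^3/p$ we get
$$
b_3=g(10r+2m),\qquad b_2=-g^2(10r^2+4rm+m^2-15\psi^3/p).
$$
Moreover
$$
D^2\tau=g^2(\tau''+\kappa\tau'),\qquad
D^3\tau=g^3\big(\tau'''+3\kappa\tau''+(\kappa'+2\kappa^2)\tau'\big),
$$
and $m'=20\psi^3/p-m^2$. Thus the last equation is $g^3E=0$, where
\begin{equation}\label{E}
E=\tau'''+(m+2r)\tau''+(4r'+2r^2+2mr+5\psi^3/p)\,\tau'.
\end{equation}
On the other hand, substituting $x=\tau y$ in (\ref{br}) gives
\begin{align*}
\langle y,x\rangle&=p\big(y^2\tau'''+2yy'\tau''+(4yy''-2y'^2)\tau'\big)+p'(y^2\tau''+2yy'\tau')+5\psi^3y^2\tau'\\
&=py^2E.
\end{align*}
This proves the equivalence. The equality $Lx=0$ follows from (\ref{lag}).
\end{proof}

\section{Proof of Theorem \ref{per}}
With $\theta=\psi\frac d{d\psi}$ and $z=c\psi^{-5}$, formula (\ref{powers}) amounts to the identity of operators
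\begin{equation}\label{hyp}
L(f/\psi)=\theta^4f-z(\theta-1)(\theta-2)(\theta-3)(\theta-4)f.
\end{equation}

\emph{Existence and convergence.} Take $c=1$, define $x,y,q$ by (\ref{xy}) and put $\tau=x/y$. Since $\theta=-5\tilde z\frac{d}{d\tilde z}$, the right side of (\ref{hyp}) sends the series (\ref{frob}) to $(5\epsilon)^4\tilde z^\epsilon$. Hence $Ly=Lx=0$, and $\langle y,x\rangle=py^2E$ is constant. The functions $\psi r$, $\psi m$, $\psi\tau'$ are holomorphic in $z$ at $z=0$, with values $-1$, $5$, $-1$. So (\ref{E}) gives
$$
\lim_{\psi\to\infty}\psi^3E=-2+3-(4+2-10+5)=0.
$$
As $py^2=O(\psi^3)$, the constant is zero. By Proposition \ref{lin} the functions $t_i$ in the statement solve (\ref{ode}). They are holomorphic in $z$, and hence in $q$, at the origin, because $\psi^{k+1}y^{(k)}$, $\psi\tau'$ and $\psi^{-5}p$ are. They satisfy (\ref{init}), since $t_0=f_0/5$, $t_4=\tilde zf_0^5$ and $t_5(0)=-5^{-5}$.

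\emph{Uniqueness.} Take any formal solution satisfying (\ref{init}), and adjoin $\tau=\frac15\log q$ to $\C((q))$. If $t_4\ne0$, adjoin a fifth root $y$ of $t_4$ and let $c=1$. If $t_4=0$, adjoin an indeterminate $y$ with $Dy=hy$ and let $c=0$. In both cases $Dy=hy$, and $\psi=t_0/y$ satisfies $D\psi=\Delta/(5y)\ne0$. So Proposition \ref{lin} applies. We have
$$
z=t_4/t_0^5=z_1q+\cdots,\qquad \theta=\mu\, q\frac d{dq},\qquad \mu=25t_0t_5/\Delta,
$$
where $\mu$ is a unit of $\C[[q]]$. Put $f=t_0$ in (\ref{hyp}). The left side is $Ly=0$, and the coefficient of $q$ gives $24\mu(0)^4=\frac{24}5z_1$. Thus $z_1\ne0$ and $c=1$. Now $\theta z=-5z$ gives $\mu(0)=-5$, so that $z_1=5^5$ and $\tilde z=q+O(q^2)$.

A power series in $\tilde z$ without constant term which is annihilated by the right side of (\ref{hyp}) is zero, as one sees from its lowest term. We apply this first to $5\psi y-f_0=5t_0-f_0$ and then to $25\psi x-f_1=f_0\log q-f_1$. It follows that $x,y,q$ are given by (\ref{xy}), and Proposition \ref{lin} gives (\ref{form}). \qed

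\section{Proof of Theorem \ref{yuk}}
We have $f_0=5t_0$, $1-z=\Delta/t_0^5$ and $\frac qz\frac{dz}{dq}=-5/\mu=-\Delta/(5t_0t_5)$. Therefore (\ref{K}) becomes
$$
K=\frac{t_0^3}{5\Delta}\Big(\frac{-\Delta}{5t_0t_5}\Big)^3=-\frac{\Delta^2}{625\,t_5^3},
$$
as claimed. \qed

\section{Proof of Theorem \ref{main}}\label{smain}
The field $F=\C(\tau,t_0,\dots,t_6,y)$ contains $\psi=t_0/y$. The formulas (\ref{form}) for $t_3,t_2,t_1$ show in turn that it contains $y',y'',y'''$. From $t_5=g\tau'$ and $t_6=g(g\tau')'$, where $g=\frac15py^4$, we see that it contains $\tau'$ and $\tau''$. Hence it contains $x=\tau y$, $x'$ and $x''$. By Proposition \ref{indep} the transcendence degree of $F$ over $\C$ is at least eight. Since $y^5=t_4$, the field $F$ is algebraic over $\C(\tau,t_0,\dots,t_6)$. So the eight functions $\tau,t_0,\dots,t_6$ are algebraically independent. \qed

\section{Other solutions and the variable $q$}\label{sother}
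Proposition \ref{indep} holds for every linearly independent pair of solutions, so the initial values (\ref{init}) play no role in the independence. One can also adjoin $q$, as in Mahler's theorem. For the periods (\ref{xy}) this last step is due to Zudilin \cite[Proposition 7]{zud}. The use of an essential singularity below is close to an argument of Bertrand reported there.

\begin{prop}
Let $(t_0,\dots,t_6)$ be a holomorphic solution of (\ref{ode}) on a disc in the $\tau$-plane, and assume that $t_4t_5(t_0^5-t_4)$ is not identically zero. Then $\tau,e^{5\tau},t_0,\dots,t_6$ are algebraically independent over $\C$.
\end{prop}

\begin{proof}
On a smaller disc, $y=t_4^{1/5}$ is holomorphic and $\psi=t_0/y$ is a coordinate with $\psi^5\neq1$. By Proposition \ref{lin}, $y$ and $x=\tau y$ are linearly independent solutions of $Lu=0$, and (\ref{form}) holds. As in \S\ref{smain}, the functions $\tau,t_0,\dots,t_6$ are algebraically independent. They are rational in (\ref{eight}), so it remains to exclude a relation $\sum_jP_je^{5jx/y}=0$ in which the $P_j$ are polynomials in (\ref{eight}), not all zero.

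Continue $x$ and $y$ to the unit disc. By Proposition \ref{span} there is a vanishing cycle $v$ with $\alpha=\langle y,v\rangle\ne0$. Put $\beta=\langle x,v\rangle$, and fix a point where $v$, $\alpha x-\beta y$ and some $P_j$ are nonzero. Applying $T_v^n$ and evaluating at this point, we find for all large integers $n$ that
$$
\sum_j\tilde P_j(n)\,e^{5j\phi(n)}=0,\qquad \phi(n)=\frac{x+n\beta v}{y+n\alpha v},
$$
with polynomials $\tilde P_j$ which are not all zero. The M\"obius function $\phi$ is nonconstant and finite at $n=\infty$. The sum is therefore meromorphic at $n=\infty$, and so it vanishes identically. This makes $e^{5\phi}$ an algebraic function of $n$, although it has an essential singularity at the pole of $\phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bh}
F. Beukers and G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, \emph{Invent. Math.} 95 (1989), 325--354.

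\bibitem{can}
P. Candelas, X. de la Ossa, P. Green and L. Parkes, A pair of Calabi-Yau manifolds as an exactly soluble superconformal theory, \emph{Nuclear Phys. B} 359 (1991), 21--74.

\bibitem{cgyz}
H.-L. Chang, S. Guo, L. You and H. Zhang, Conifold gap for the quintic threefold, arXiv:2609.13921.

\bibitem{cl}
E. A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{del}
P. Deligne, La conjecture de Weil I, \emph{Publ. Math. IH\'ES} 43 (1974), 273--307.

\bibitem{mah}
K. Mahler, On algebraic differential equations satisfied by automorphic functions, \emph{J. Austral. Math. Soc.} 10 (1969), 445--450.

\bibitem{mov1}
H. Movasati, Eisenstein type series for Calabi-Yau varieties, \emph{Nuclear Phys. B} 847 (2011), 460--484, arXiv:1007.4181.

\bibitem{mov2}
H. Movasati, Modular-type functions attached to mirror quintic Calabi-Yau varieties, \emph{Math. Z.} 281 (2015), 907--929.

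\bibitem{ss}
J. Saxl and G. M. Seitz, Subgroups of algebraic groups containing regular unipotent elements, \emph{J. London Math. Soc.} 55 (1997), 370--386.

\bibitem{zz}
D. Zhang and J. Zhou, Twisted sectors in Calabi-Yau type Fermat polynomial singularities and automorphic forms, arXiv:2112.07182.

\bibitem{zud}
W. Zudilin, Number theory casting a look at the mirror, arXiv:math/0008237.

\end{thebibliography}

\end{document}
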